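\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dK}{d_{\mathcal K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
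\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The combinatorial CLT of arbitrary order]{The combinatorial CLT of arbitrary order:\\ a Berry-Esseen bound and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Berry-Esseen bound for multiply indexed permutation statistics of any fixed order. The array is arbitrary and the linear part need not dominate. For completely degenerate statistics the result is a de Jong theorem on the symmetric group: the Kolmogorov distance to normality is controlled by the fourth cumulant and the largest influence of a row or column, at a rate that cannot be improved. Under a Lyapunov condition, we show that our criterion for asymptotic normality is also necessary.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and overview}
Fix an integer $p\geq1$ and let $\pi$ be a uniformly distributed permutation of $[n]:=\{1,\dotsc,n\}$. For a real array $a$, which may change with $n$, we call
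\begin{equation}\label{stat}
T=\sum_{i_1,\dotsc,i_p=1}^n a\bigl(i_1,\dotsc,i_p;\pi(i_1),\dotsc,\pi(i_p)\bigr)
\end{equation}
a \textit{permutation statistic of order $p$}. Rank correlations, Mantel's matrix correlation \cite{Man67}, counts of descents and of patterns, and all polynomials in the inclusion indicators of a simple random sample have this form.

The case $p=1$ is the subject of Hoeffding's combinatorial CLT \cite{Hoe51} and of Bolthausen's Berry-Esseen bound \cite{Bol84}. The study of $p=2$ goes back to Daniels \cite{Dan44}. Like a $U$-statistic, $T$ splits into orthogonal components of orders $0,1,\dotsc,p$, and the general bounds of \cite{ZBCL97,BC05} for $p=2$ and of \cite{DT23} for higher orders treat the nonlinear components as a perturbation of the linear one. When the nonlinear components carry a fixed share of the variance, the limit may or may not be normal. As far as we know, only sufficient conditions of a more special kind are then available (see Section \ref{related}). The problem addressed here is to decide, for an arbitrary array, when $T$ is asymptotically normal, and at what rate.\medskip

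For independent variables, the degenerate case is governed by de Jong's theorem \cite{dJ90}. Let $W$ be a degenerate $U$-statistic of order $p$ with unit variance, let $\varrho^2$ be the largest share of the variance that involves any single variable, and let $Z$ be standard normal. Building on the Wasserstein bound of D\"obler and Peccati \cite{DP17}, D\"obler \cite{Doe23} showed that
\begin{equation}\label{doebler}
\dK(W,Z):=\sup_{x\in\mathbb R}\bigl|\P(W\leq x)-\P(Z\leq x)\bigr|\leq C_p\Bigl(\sqrt{|\E[W^4]-3|}+\varrho\Bigr).
\end{equation}

We prove that \eqref{doebler} holds for degenerate permutation statistics of every order, provided that $\varrho$ accounts for both the positions and the values of $\pi$. This is a special case of a bound for all statistics \eqref{stat}, which we give in terms of cumulants and in terms of explicit sums over the array (Theorem \ref{main}). We then show that, under a Lyapunov condition, these sums tend to zero \textit{if and only if} the CLT holds (Theorem \ref{converse}). For doubly indexed statistics the criterion is simply that one operator norm tends to zero (Corollary \ref{two}).

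Our starting point is a pair of observations from \cite{Doe23}. First, by antisymmetry, the covariance of odd functions of two increments can be written in terms of second differences. Second, an increment of a degenerate statistic is a degenerate statistic of the same order, so that second differences cost no more than first ones. Both facts persist when a transposition takes the place of a resampled variable. The exact linear regression property does not persist. It holds up to an error $O(1/n)$ in $L^2$, but the fourth moment identity on which \cite{DP17,Doe23} rest would require control of this error in $L^4$. We replace that identity by an approximate product formula on the symmetric group.

\subsection{Further related references}\label{related}
For $p=2$ and arrays of product form, sufficient conditions for normality are given in \cite{PMS89}, and normal as well as non-normal limits are studied in \cite{BE86}. Rates for statistics such as descents and inversions are obtained in \cite{FR15}, and the recent paper \cite{LSX26} proves Cram\'er-type moderate deviations for $p=2$. Fourth moment theorems are known on the Wiener space \cite{NP05}, on the Poisson space \cite{DP18,Zhe26} and on infinite product spaces \cite{Doe26}. Limit laws of polynomials in independent variables are described in \cite{HMP23}. We are not aware of a fourth moment theorem for permutations, nor of a necessary and sufficient condition for normality of general statistics of order $p\geq2$.\smallskip

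Several of our tools are borrowed. The decomposition of functions on the symmetric group by degree is classical, see e.g.\ \cite{EFP11}. The contraction norms, and the shape of the product formula, come from the Poisson space \cite{PSTU10}. Reading off the carr\'e du champ from the spectral decomposition of a product is the approach of \cite{Led12,DP17}. The monotonicity argument in Lemma \ref{stein} is due to Shao and Zhang \cite{SZ19}, see also \cite{Zha22}. The interpolation argument in Lemma \ref{dom} is a standard device in decoupling theory \cite{Kwa87}.\medskip

Section \ref{framework} contains the definitions and the results. Theorem \ref{main} is proved in Section \ref{proof1}, and Theorem \ref{converse} and its corollary in Section \ref{proof2}.

\section{Framework and main results}\label{framework}
Throughout, $n$ is sufficiently large in terms of $p$. The letter $C$ and the constants implied by $O(\cdot)$ depend on $p$ only.

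We call $(i,j)\in\X:=[n]^2$ the \textit{cell} in row $i$ and column $j$. The measure $\mu$ gives mass $1/n$ to each cell. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu^k)$, and $\|\cdot\|_q$ for the norm of $L^q(\P)$. Let $\M_k\subseteq\X^k$ consist of the $k$-tuples of cells that lie in distinct rows and in distinct columns. If $f:\X^k\to\mathbb R$ vanishes outside $\M_k$, we put
\[S(f):=\sum_{i_1,\dotsc,i_k=1}^n f\bigl((i_1,\pi(i_1)),\dotsc,(i_k,\pi(i_k))\bigr).\]
Such an $f$ is a \textit{kernel of order $k$} if it is symmetric in its $k$ cells. Symmetrizing $f$ does not change $S(f)$. A kernel is \textit{canonical} if it sums to zero over any one of its $k$ row indices and over any one of its $k$ column indices.

Let $\cP_k$ be the space of all $S(f)$ with $f$ of order $k$, and let $\cP_0$ be the constants. These spaces increase with $k$, and $\cP_p$ is the set of statistics \eqref{stat}. Denote by $\cH_k$ the orthogonal complement of $\cP_{k-1}$ in $\cP_k$, with $\cH_0:=\cP_0$, and by $J_k$ the orthogonal projection onto $\cH_k$. The elements of $\cH_k$ are called \textit{degenerate of order $k$}. We will see in Lemma \ref{cov} that, for $1\leq k\leq2p$, each of them equals $S(f)$ for exactly one canonical kernel $f$ of order $k$, and that
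\begin{equation}\label{iso}
\E[S(f)^2]=k!\,\|f\|^2\bigl(1+O(1/n)\bigr).
\end{equation}

Now let $W\in\cP_p$ have mean $0$ and variance $1$, and write
\[W=\sum_{k=1}^pW_k,\qquad W_k=J_kW=S(f_k),\]
with canonical kernels $f_k$. The relevant fourth cumulants are
\[\kappa_{kl}:=\E[W_k^2W_l^2]-\E[W_k^2]\,\E[W_l^2]-2\,\E[W_kW_l]^2,\qquad 1\leq k\leq l\leq p.\]
For a kernel $f$, let $\row_i(f)$ be the integral of $f^2$ over the tuples whose first cell lies in row $i$, and define $\col_j(f)$ in the same way for column $j$. The \textit{maximal influence} is
\[\varrho^2:=\max_{i,j,k}\,\max\bigl(\row_i(f_k),\col_j(f_k)\bigr).\]
For kernels $f$ and $g$ of orders $k$ and $l$, for $0\leq t\leq k$ and for $0\leq r\leq k\wedge l$, put
\begin{gather*}
\lambda_t(f):=\int\|f(K,\cdot)\|^4\,d\mu^t(K),\qquad \Lambda(f):=\sum_{t=1}^k\lambda_t(f),\\
(f\otimes_rg)(A,B):=\int f(Y,A)\,g(Y,B)\,d\mu^r(Y).
\end{gather*}
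Thus $\lambda_0(f)=\|f\|^4$ and $\lambda_k(f)=\int f^4d\mu^k$. Finally, let
\[\Lambda:=\sum_{k=1}^p\Lambda(f_k),\qquad \Delta^2:=\Lambda+\sum_{1\leq k\leq l\leq p}\ \sum_{r=1}^{k\wedge(l-1)}\|f_k\otimes_rf_l\|^2.\]
For $p=1$, $\Lambda=n^{-1}\sum_{i,j}f_1(i,j)^4$ is the usual Lyapunov ratio of order four.

\begin{theorem}\label{main}
For every permutation statistic $W$ of order $p$ with mean $0$ and variance $1$,
\[\dK(W,Z)\leq C\Delta\qquad\text{and}\qquad\Delta\leq C\Bigl(\sum_{k\leq l}|\kappa_{kl}|\Bigr)^{1/2}+C\varrho.\]
In particular, if $W$ is degenerate of order $p$, then
\[\dK(W,Z)\leq C\Bigl(\sqrt{|\E[W^4]-3|}+\varrho\Bigr).\]
\end{theorem}

In the next statement all quantities depend on $n$, and limits are taken as $n\to\infty$.

\begin{theorem}\label{converse}
Consider a sequence of permutation statistics $W$ of fixed order $p$, with mean $0$ and variance $1$, such that $\Lambda\to0$. The following are equivalent:
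\begin{enumerate}[(i)]
\item $W$ converges in distribution to $Z$;
\item $\E[W_k^4]-3\E[W_k^2]^2\to0$ for all $1\leq k\leq p$;
\item $\|f_k\otimes_rf_k\|\to0$ for all $1\leq r<k\leq p$.
\end{enumerate}
\end{theorem}

For doubly indexed statistics both results take a simple form.

\begin{cor}\label{two}
Let $p=2$ and let $\vartheta$ be the operator norm of the $n^2\times n^2$ matrix $(f_2(z,z')/n)_{z,z'\in\X}$. Then $\dK(W,Z)\leq C(\vartheta+\sqrt\Lambda)$. If $\Lambda\to0$, then $W$ converges in distribution to $Z$ if and only if $\vartheta\to0$.
\end{cor}

As an example, take the matrix correlation $T=\sum_{i\neq k}A_{ik}B_{\pi(i)\pi(k)}$ of two symmetric matrices, with variance $\sigma^2>0$. For $i\neq k$ write $A_{ik}=\bar a+a_i+a_k+\alpha_{ik}$, where $\sum_ia_i=0$ and $\alpha$ is symmetric with zero diagonal and zero row sums. Decompose $B$ likewise into $\bar b$, $b$ and $\beta$. The canonical kernels of $(T-\E T)/\sigma$ are $2(n-2)a_ib_j/\sigma$ and $\alpha_{ik}\beta_{jl}/\sigma$. Hence $\vartheta=\|\alpha\|_{\rm op}\|\beta\|_{\rm op}/(n\sigma)$ and
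\[\sigma^4\Lambda=\frac{16(n-2)^4}{n}\sum_{i,j}a_i^4b_j^4+\frac1{n^3}\sum_{i,j}\Bigl(\sum_{k,l}\alpha_{ik}^2\beta_{jl}^2\Bigr)^2+\frac1{n^2}\sum_{i,j,k,l}\alpha_{ik}^4\beta_{jl}^4.\]

\begin{remark}
\begin{enumerate}[(a)]
\item The rate in Theorem \ref{main} is attained for every $p$. Let $2p$ divide $n$, let $\xi_1,\dotsc,\xi_n$ be signs with sum zero, and put
\[T=\sum_{t=1}^{n/(2p)}\ \prod_{a=(t-1)p+1}^{tp}\bigl(\xi_{\pi(2a-1)}-\xi_{\pi(2a)}\bigr).\]
Each product is odd under $p$ disjoint transpositions. Hence $T\in\cH_p$, the products are orthogonal, and $\Var(T)\asymp n$. As $T$ is integer valued, its standardization $W$ has $\dK(W,Z)\geq n^{-1/2}/C$.

In the notation of Lemma \ref{proj}, the canonical kernel of $T$ is $u\otimes\Pi_0v$. Here $v(\bj)=\prod_a\xi_{j_a}$, and $u$ is bounded and vanishes unless all rows lie in one block of length $2p$. The function $\Pi_0v$ is constant on each of the $2^p$ sign classes and has norm at most that of $v$, so it is bounded. It follows that $\Delta^2$ and $\varrho^2$ are $O(1/n)$. So is $|\E[W^4]-3|$, by \eqref{eta}, \eqref{low} and Lemma \ref{cum}(a).
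\item Neither the rows nor the columns can be left out of $\varrho$. Let $v_1,\dotsc,v_n$ take the values $1,-1,0$ with frequencies $1/6,1/6,2/3$, and standardize $v_{\pi(1)}-v_{\pi(2)}$. The fourth moment tends to $3$ and the column influences are $O(1/n)$, but the statistic takes only five values. Passing to $\pi^{-1}$ exchanges rows and columns.
\item For $p=1$ the bound $C\Delta$ already follows from \cite{Bol84}. We do not track the dependence of the constants on $p$, and we do not try to weaken $\Lambda\to0$ to a Lindeberg condition.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof1}
We first develop a product formula, and then turn to the exchangeable pair.

For tuples of cells $A$ and $B$, let $\chi(A,B)$ indicate that no cell of $A$ shares a row or a column with a cell of $B$. For kernels $f,g$ of orders $k,l$, put $(f\diamond_rg)(K,A,B):=f(K,A)g(K,B)\chi(A,B)$, where $K\in\X^r$. Sorting pairs of tuples by their number of common cells gives
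\begin{equation}\label{raw}
S(f)S(g)=\sum_{r=0}^{k\wedge l}r!\binom kr\binom lrS(f\diamond_rg).
\end{equation}
If $h$ vanishes outside $\M_m$, then $\E[S(h)]=\sum h/(n)_m$, where $(n)_m=n!/(n-m)!$. If each of $A$ and $B$ has distinct rows and distinct columns, inclusion-exclusion gives
\begin{equation}\label{incl}
\chi(A,B)=\sum_{\phi,\psi}(-1)^{|\phi|+|\psi|}\,\delta_{\phi,\psi}(A,B).
\end{equation}
Here $\phi$ and $\psi$ run over the partial matchings between the positions of $A$ and those of $B$. The function $\delta_{\phi,\psi}$ indicates that cells matched by $\phi$ have the same row and that cells matched by $\psi$ have the same column.

Let $\Pi$ be the orthogonal projection of $L^2(\mu^m)$ onto the canonical kernels of order $m$. Note that $\Pi h$ is unchanged if $h$ is symmetrized or multiplied by $\one_{\M_m}$. For a kernel $b$ of order $m$ and $l\leq m$, we write $b_{(l)}(K):=\int b(K,B)\,d\mu^{m-l}(B)$.

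\begin{lemma}\label{cov}
Let $1\leq k\leq m\leq2p$ and let $b$ be a kernel of order $m$.
\begin{enumerate}[(a)]
\item $S$ maps the canonical kernels of order $k$ bijectively onto $\cH_k$, and \eqref{iso} holds. Moreover, $J_mS(b)=S(\Pi b)$.
\item $\bigl\|J_kS(b)-\binom mkS(\Pi b_{(k)})\bigr\|_2\leq Cn^{-1/2}\sum_{l=k}^m\|b_{(l)}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be canonical of order $k$, and allow $m<k$ for the moment. By \eqref{raw} and \eqref{incl}, $\E[S(g)S(b)]$ is a combination, with bounded coefficients, of the terms
\begin{equation}\label{term}
n^{-(k+m-r)}\sum_{K\in\X^r}\sum_{A,B}g(K,A)\,b(K,B)\,\delta_{\phi,\psi}(A,B).
\end{equation}
If $\phi$ or $\psi$ misses a position of $A$, then some index occurs in $g$ only, and \eqref{term} vanishes. This always happens if $m<k$. Hence $S(g)\in\cH_k$.

Let $m\geq k$. The contribution of $r=k$ to $\E[S(g)S(b)]$ is $k!\binom mk\frac{n^m}{(n)_m}\langle g,b_{(k)}\rangle$. For $r<k$, suppose that both $\phi$ and $\psi$ cover $A$, and let $t$ be the number of positions of $B$ covered by at least one of them. Then $k-r\leq t\leq2(k-r)$, with $t=k-r$ if $m=k$. Summing over the other cells of $B$ turns $b$ into $n^{m-r-t}b_{(r+t)}$. There remain $2(r+t)$ indices, of which $g$ involves $2k$. By the Cauchy-Schwarz inequality, \eqref{term} is bounded in absolute value by
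\[n^{-k-t}\cdot n^{r+t-k}\,n^{k/2}\|g\|\cdot n^{(r+t)/2}\|b_{(r+t)}\|=n^{(t-3(k-r))/2}\,\|g\|\,\|b_{(r+t)}\|.\]
Therefore,
\begin{equation}\label{covf}
\E[S(g)S(b)]=k!\binom mk\langle g,b_{(k)}\rangle+O\Bigl(n^{-1/2}\|g\|\sum_{l=k}^m\|b_{(l)}\|\Bigr),
\end{equation}
with $n^{-1}$ in place of $n^{-1/2}$ if $m=k$. Taking $b=g$ proves \eqref{iso} and injectivity.

Among the functions on $\M_m$, those whose sums over each single index vanish form a subspace that is invariant under permuting the cells. The projection onto it thus agrees with $\Pi$ on kernels. Its orthogonal complement is spanned by the functions $u$ that do not depend on one of the $2m$ indices. In $S(u)$, the sum over the cell containing that index runs over all rows, or over all columns, not used by the other $m-1$ cells. The result depends only on those cells, so $S(u)\in\cP_{m-1}$. Hence $S(b)-S(\Pi b)\in\cP_{m-1}$, which completes (a).

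For (b), test the difference against $S(g)$ and apply \eqref{covf} to $b$ and to $\Pi b_{(k)}$.
\end{proof}

The next lemma bounds the loss caused by $\Pi$, uniformly in $n$.

\begin{lemma}\label{proj}
Let $1\leq m\leq2p$ and let $h:\X^m\to\mathbb R$ be symmetric. Let $h^{\rm r}$ and $h^{\rm c}$ be the functions on $\X^m$ obtained by averaging $h$ over the row index, respectively the column index, of its last cell. Then
\[\|h-\Pi h\|\leq C\bigl(\|h\one_{\M_m^c}\|+\|h^{\rm r}\|+\|h^{\rm c}\|\bigr).\]
\end{lemma}

\begin{proof}
Averaging is a contraction, so we may assume that $h$ vanishes outside $\M_m$. We have $\M_m=\mathbb I_m\times\mathbb I_m$, where $\mathbb I_m$ is the set of injective $m$-tuples in $[n]$. On $\ell^2(\mathbb I_m)$, let $P_a$ be the orthogonal projection that averages over the $n-m+1$ admissible values of the $a$-th coordinate. Put $Q:=\sum_aP_a$ and let $\Pi_0$ be the projection onto $\ker Q$. Then $\Pi h=(\Pi_0\otimes\Pi_0)h$. It suffices to show that $1-\Pi_0\leq2Q$, because then
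\[\|h-\Pi h\|^2\leq2\sum_{a=1}^m\bigl(\|(P_a\otimes1)h\|^2+\|(1\otimes P_a)h\|^2\bigr)\leq C\bigl(\|h^{\rm r}\|^2+\|h^{\rm c}\|^2\bigr).\]

Let $\cF_k$ be spanned by the functions of at most $k$ coordinates, with $\cF_{-1}:=\{0\}$. The range of $Q$ is $\cF_{m-1}$. Consider $w(\bi)=u(\bi_R)$, where $R\subseteq[m]$ has $k$ elements and $u\in\ell^2(\mathbb I_k)$. If $a\notin R$, then $P_aw=w$. If $a\in R$, then, writing $a\to x$ for the replacement of $i_a$ by $x$,
\[(n-m+1)\,P_aw(\bi)=\sum_{x\notin\bi_{R\setminus\{a\}}}u(\bi_R^{a\to x})-\sum_{b\notin R}u(\bi_R^{a\to i_b}).\]
The first sum lies in $\cF_{k-1}$. Each term of the second is $u$ evaluated on another $k$-set of coordinates, in some order. So $Q$ preserves $\cF_k$, and its action on $\cF_k/\cF_{k-1}$ is a quotient of an operator on $\bigoplus_{|R|=k}\ell^2(\mathbb I_k)$ that differs from $(m-k)\,\mathrm{Id}$ by $O(1/n)$ in norm. Its eigenvalues there are thus $m-k+O(1/n)$. Hence all eigenvalues of $Q$ on $\cF_{m-1}$ are at least $1/2$.
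\end{proof}

For $0\leq s\leq r\leq k\wedge l$ and $K\in\X^{r-s}$, define
\[(f\star_r^sg)(K,A,B):=\int f(K,Y,A)\,g(K,Y,B)\,d\mu^s(Y),\]
so that $f\star_r^rg=f\otimes_rg$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\|f\star_r^sg\|^2\leq\int\|f(K,\cdot)\|^2\|g(K,\cdot)\|^2\,d\mu^{r-s}(K)\leq\bigl(\lambda_{r-s}(f)\lambda_{r-s}(g)\bigr)^{1/2}.
\end{equation}
We also put $\Theta(f):=\lambda_0(f)+\Lambda(f)$ and $\eta(f)^2:=\sum_i\row_i(f)^2+\sum_j\col_j(f)^2$. Since $\sum_i\row_i(f)=\|f\|^2$ and $\row_i(f)=n^{-1}\sum_j\|f((i,j),\cdot)\|^2$, and likewise for columns,
\begin{equation}\label{eta}
\frac2n\lambda_0(f)\leq\eta(f)^2\leq2\lambda_1(f),\qquad\frac1n\Theta(f)\leq2\Lambda(f),\qquad\eta(f_k)\leq C\varrho.
\end{equation}
In particular, $n^{-1/2}\leq C\Delta$.

\begin{lemma}[Product formula]\label{prod}
Let $f,g$ be canonical of orders $k,l\leq p$, and let $1\leq m\leq k+l$. Then
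\[J_m\bigl(S(f)S(g)\bigr)=\sum_{\substack{0\leq s\leq r\leq k\wedge l\\ r+s=k+l-m}}r!\binom kr\binom lr\binom rs\,S\bigl(\Pi(f\star_r^sg)\bigr)+R,\]
where $\|R\|_2\leq Cn^{-1/2}(\Theta(f)\Theta(g))^{1/4}$.
\end{lemma}

\begin{proof}
Fix $r$ in \eqref{raw} and let $b$ be the symmetrization of $f\diamond_rg$, which has order $M=k+l-r$. If $m>M$, then $J_mS(b)=0$. Otherwise put $s:=M-m$. Then $\binom Mmb_{(m)}$ is the sum, over all sets of $s$ positions, of the symmetrized integral of $(f\diamond_rg)(K,A,B)$ over the cells in these positions. For the $\binom rs$ sets inside $K$, the integral is $(f\star_r^sg)\one_{\M_m}$. We claim that every other integral has norm at most $Cn^{-1/2}(\Theta(f)\Theta(g))^{1/4}$. Together with \eqref{cs}, this bounds all marginals of $b$ by $C(\Theta(f)\Theta(g))^{1/4}$, and the lemma follows from Lemma \ref{cov}(b).

Suppose that $s_0$ cells of $K$ and $s_1\geq1$ cells of $(A,B)$ are integrated. Let $K'$ consist of the other $t=r-s_0$ cells of $K$. Expand $\chi$ by \eqref{incl} and fix $\phi,\psi$. Call an index of $(A,B)$ \textit{free} if its cell is integrated. If a free index is unmatched, the term vanishes, because $f$ and $g$ are canonical. A free index that is matched to a non-free one takes the value of the latter. So the term is bounded in absolute value by
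\[n^{-s}\,\Bigl|\sum_yf(K',y,x)\,g(K',y,x')\Bigr|,\]
and it vanishes unless matched non-free indices agree. Here $y$ collects the integrated cells of $K$ and the matched pairs of free indices, while $x$ and $x'$ list the remaining arguments of $f$ and $g$. The pair $(x,x')$ determines all non-free indices. By the Cauchy-Schwarz inequality, the sum of the squared term over the non-free indices is therefore at most
\[n^{-2s}\sum_{x,y}f(K',y,x)^2\sum_{x',y}g(K',y,x')^2=n^{k+l-2t-2s}\,\|f(K',\cdot)\|^2\|g(K',\cdot)\|^2.\]
Sum over $K'$ and divide by $n^m$. As $k+l-t-2s-m=-s_1$, \eqref{cs} shows that the squared norm of the term is at most $n^{-s_1}(\lambda_t(f)\lambda_t(g))^{1/2}$.
\end{proof}

Lemma \ref{prod}, \eqref{cs} and \eqref{eta} yield, for canonical $f,g$ of orders at most $p$,
\begin{equation}\label{four}
\E[S(f)^2S(g)^2]\leq C\bigl(\Theta(f)\Theta(g)\bigr)^{1/2},
\end{equation}
and, for the components of $W$,
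\begin{equation}\label{low}
\|J_m(W_kW_l)\|_2\leq C\Delta,\qquad1\leq m<k+l.
\end{equation}
We now compare $\Delta$ with the cumulants.

\begin{lemma}\label{cum}
\begin{enumerate}[(a)]
\item For $1\leq k\leq l\leq p$,
\[\kappa_{kl}=\sum_{m=1}^{k+l-1}\|J_m(W_kW_l)\|_2^2+k!\,l!\sum_{r=1}^{k\wedge(l-1)}\binom kr\binom lr\|f_k\otimes_rf_l\|^2+O\bigl(\eta(f_k)\eta(f_l)\bigr).\]
\item For $1\leq k\leq p$, we have $\Lambda(f_k)\leq C\bigl(|\kappa_{kk}|+\eta(f_k)^2\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $f=f_k$, $g=f_l$, and let $h$ be the symmetrization of $f\otimes_0g$. By \eqref{raw} and Lemma \ref{cov}(a), $J_{k+l}(W_kW_l)=S(\Pi h)$. We have $h^{\rm r}=h^{\rm c}=0$, so Lemma \ref{proj} gives
\[\|h\|^2-\|\Pi h\|^2\leq C\|(f\otimes_0g)\one_{\M_{k+l}^c}\|^2\leq C\sum_i\bigl(\row_i(f)\row_i(g)+\col_i(f)\col_i(g)\bigr),\]
which is at most $C\eta(f)\eta(g)$. Group the permutations of the $k+l$ cells by the number $r$ of cells that they move from $f$ to $g$. This gives the well-known identity (cf.\ \cite{NP05})
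\[(k+l)!\,\|h\|^2=k!\,l!\sum_{r=0}^k\binom kr\binom lr\|f\otimes_rg\|^2.\]
The term $r=0$ equals $\E[W_k^2]\E[W_l^2]$ up to $O(\|f\|^2\|g\|^2/n)$. If $k=l$, the term $r=k$ equals $\E[W_k^2]^2$ up to the same error. By \eqref{eta}, this error and the one from \eqref{iso} are $O(\eta(f)\eta(g))$. It remains to insert these facts into $\E[W_k^2W_l^2]=\E[W_kW_l]^2+\sum_{m=1}^{k+l}\|J_m(W_kW_l)\|_2^2$.

(b) Write $f=f_k$, $\lambda_t=\lambda_t(f)$ and $\gamma:=|\kappa_{kk}|+\eta(f)^2$. By (a), $\|J_m(W_k^2)\|_2^2\leq C\gamma$ for $1\leq m<2k$, and $\|f\otimes_rf\|^2\leq C\gamma$ for $1\leq r<k$.

Fix $1\leq m\leq k$ and put $h(K):=\|f(K,\cdot)\|^2$ for $K\in\X^m$, so that $\|h\|^2=\lambda_m$. In the product formula for $J_m(W_k^2)$, the term with $r=k$ is a positive multiple of $S(\Pi h)$. Every other term has $r<k$ and $r-s=m-2(k-r)<m$. Its kernel $f\star_r^sf$ either is $f\otimes_rf$ with $1\leq r<k$, or has squared norm at most $\lambda_{r-s}$ with $1\leq r-s<m$. Hence
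\begin{equation}\label{ind}
\|\Pi h\|^2\leq C\Bigl(\gamma+\sum_{1\leq t<m}\lambda_t+\frac{\Theta(f)}n\Bigr).
\end{equation}
Next, $h$ vanishes outside $\M_m$, and
\[\|h^{\rm r}\|^2+\|h^{\rm c}\|^2=\int\eta\bigl(f(K',\cdot)\bigr)^2\,d\mu^{m-1}(K').\]
This equals $\eta(f)^2$ if $m=1$, and is at most $2\lambda_{m-1}$ if $m\geq2$. By Lemma \ref{proj}, the bound \eqref{ind} therefore holds for $\lambda_m$ as well. Induction on $m$ gives $\Lambda(f)\leq C(\gamma+\lambda_0/n+\Lambda(f)/n)$. Since $\lambda_0/n\leq\gamma$ and $n$ is large, (b) follows.
\end{proof}

We come to the exchangeable pair $(\pi,\pi\tau)$, where $\tau$ is a uniformly chosen transposition. Below, $\tau$ and $\sigma$ range over all transpositions. For functions $F,G$ of $\pi$, put $D_\tau F(\pi):=F(\pi\tau)-F(\pi)$ and
\[\cL F:=\frac1n\sum_\tau D_\tau F,\qquad\Gamma(F,G):=\frac1{2n}\sum_\tau D_\tau F\,D_\tau G,\qquad\delta(F):=\frac1n\sum_\tau\E[(D_\tau F)^4].\]
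We abbreviate $\Gamma(F):=\Gamma(F,F)$. As usual,
\begin{equation}\label{gamma}
2\Gamma(F,G)=\cL(FG)-F\cL G-G\cL F,\qquad\E[\Gamma(F,G)]=-\E[G\cL F].
\end{equation}

\begin{lemma}\label{incr}
Let $f$ be canonical of order $k\leq2p$ and let $F=S(f)$. Then $D_\tau F\in\cH_k$ for every $\tau$, and $\|\cL F+kF\|_2\leq Cn^{-1}\|F\|_2$. If $k\leq p$, then also $\delta(F)\leq C\Lambda(f)$.
\end{lemma}

\begin{proof}
Write a tuple of cells as $(\bi,\bj)$ and put $f^\tau(\bi,\bj):=f(\tau\bi,\bj)$. Then $D_\tau F=S(f^\tau-f)$, and $f^\tau-f$ is again canonical.

Consider $\sum_\tau(f^\tau-f)$ at $(\bi,\bj)\in\M_k$. Since $\sum_{x\notin\bi}f(\bi^{a\to x},\bj)=-f(\bi,\bj)$, the transpositions that move exactly one entry of $\bi$ contribute $-k(n-k+1)f(\bi,\bj)$. Those that exchange two entries contribute a function of norm at most $k^2\|f\|$. So the canonical kernel of $\cL F+kF$ has norm $O(\|f\|/n)$.

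For the last claim, let $f_{[i]}$ be $|f|$ times the indicator that some cell lies in row $i$. For $\tau=(i\,j)$ and $u=f_{[i]}+f_{[j]}$, we have $|f^\tau-f|\leq u+u^\tau$. Each $\lambda_t^{1/4}$ is a monotone norm that is invariant under $\tau$. Applying \eqref{four} to the degenerate statistics $D_\tau F$, we get
\[\delta(F)\leq\frac Cn\sum_\tau\Theta(f^\tau-f)\leq C\sum_{t=0}^k\sum_{i=1}^n\lambda_t(f_{[i]}).\]
For $t\geq1$, the inner sum is at most $k^2\lambda_t(f)$, because $\sum_i\|f_{[i]}(K,\cdot)\|^2=k\|f(K,\cdot)\|^2$. For $t=0$, it equals $k^2\sum_i\row_i(f)^2\leq k^2\lambda_1(f)$.
\end{proof}

Let $\cT$ be a uniformly chosen set of $\lfloor n/2\rfloor$ disjoint transpositions and let the $\zeta_\tau$ be uniform signs, with $\pi$, $\cT$ and the signs all independent. Put
\[X_F:=\sum_{\tau\in\cT}\zeta_\tau D_\tau F,\qquad V_F:=\sum_{\tau\in\cT}(D_\tau F)^2.\]
Since $1/n\leq\P(\tau\in\cT)\leq2/n$, we have
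\begin{equation}\label{XV}
V_F=\E[X_F^2\mid\pi,\cT],\qquad\Gamma(F)\leq\E[V_F\mid\pi].
\end{equation}

\begin{lemma}\label{dom}
There is $C_1=C_1(p)$ such that $\E[\Psi(X_F)]\leq\E[\Psi(C_1F)]$ for all $F\in\cP_{2p}$ and all even convex functions $\Psi$. In particular, $\|\Gamma(F)\|_2\leq C\|F\|_4^2$.
\end{lemma}

\begin{proof}
Condition on $\cT$ and the signs, and let $\cT^\pm:=\{\tau\in\cT:\zeta_\tau=\pm1\}$. Select each member of $\cT^\pm$ independently with probability $\theta$, let $\omega$ be the product of the selected ones, and let $M_\theta^\pm F(\pi)$ be the mean of $F(\pi\omega)$ over this selection.

Each summand of $F(\pi\omega)$ depends on at most $2p$ of the choices. So $M_\theta^\pm F$ is a polynomial in $\theta$ of degree at most $2p$, and its derivative at $0$ is $\sum_{\tau\in\cT^\pm}D_\tau F$. By Lagrange interpolation,
\[X_F=\sum_{j=0}^{2p}c_j\bigl(M_{j/(2p)}^+F-M_{j/(2p)}^-F\bigr)\]
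with constants $c_j$ depending only on $p$. As $\pi\omega$ is uniform, Jensen's inequality gives the claim with $C_1=2\sum_j|c_j|$. For the last assertion, take $\Psi(x)=x^4$ and use \eqref{XV}.
\end{proof}

The following lemma carries the argument of \cite{Doe23} over to transpositions.

\begin{lemma}\label{stein}
For all $U,W\in\cP_p$,
\[\dK(W,Z)\leq\E|W+\cL U|+\E|1-\Gamma(U,W)|+C\bigl(\delta(U)+\delta(W)\bigr)^{1/2}.\]
\end{lemma}

\begin{proof}
Fix $x$ and let $\varphi$ be the bounded solution of $\varphi'(w)-w\varphi(w)=\one_{\{w\leq x\}}-\P(Z\leq x)$. By \cite[Lemma 2.3]{CGS11}, the functions $\varphi$, $\varphi'$ and $w\varphi(w)$ are bounded by $1$, and $w\varphi(w)$ is increasing. Hence $h(w):=w\varphi(w)-\one_{\{w\leq x\}}$ is increasing and bounded by $2$, and $|\varphi'(w)-\varphi'(w')|\leq|h(w)-h(w')|$. By \eqref{gamma},
\[-\E[\varphi(W)\cL U]=\E[\varphi'(W)\Gamma(U,W)]+R,\]
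where
\[R:=\frac1{2n}\sum_\tau\E\Bigl[D_\tau U\int_0^{D_\tau W}\bigl(\varphi'(W+t)-\varphi'(W)\bigr)dt\Bigr].\]
Thus $|\P(W\leq x)-\P(Z\leq x)|\leq\E|W+\cL U|+\E|1-\Gamma(U,W)|+|R|$. The variable $\xi_\tau:=|D_\tau U|\,D_\tau W$ satisfies $\xi_\tau(\pi\tau)=-\xi_\tau(\pi)$. By the monotonicity of $h$,
\[|R|\leq\frac1{2n}\sum_\tau\E\bigl[\xi_\tau\,D_\tau(h(W))\bigr]=-\frac1n\sum_\tau\E[\xi_\tau h(W)]\leq2\Bigl\|\frac1n\sum_\tau\xi_\tau\Bigr\|_2.\]

We expand the square of the last norm. Each $\tau$ shares a point with at most $2n$ transpositions. Such pairs therefore contribute at most $\frac2n\sum_\tau\E[\xi_\tau^2]\leq\delta(U)+\delta(W)$. Disjoint transpositions $\sigma,\tau$ commute, and the substitutions $\pi\mapsto\pi\sigma$, $\pi\mapsto\pi\tau$ and $\pi\mapsto\pi\sigma\tau$ show that
\[\E[\xi_\tau\xi_\sigma]=\tfrac14\,\E[D_\sigma\xi_\tau\,D_\tau\xi_\sigma].\]
Hence the disjoint pairs contribute at most $\frac1{4n^2}\sum_{\tau,\sigma}\E[(D_\sigma\xi_\tau)^2]$.

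Now fix $\tau$. The increments $F:=D_\tau U$ and $G:=D_\tau W$ lie in $\cP_p$ again, and $|D_\sigma\xi_\tau|\leq|D_\sigma F|\,|G(\pi\sigma)|+|F|\,|D_\sigma G|$. By Lemma \ref{dom},
\[\frac1n\sum_\sigma\E[(D_\sigma\xi_\tau)^2]\leq4\,\E\bigl[G^2\Gamma(F)+F^2\Gamma(G)\bigr]\leq C\,\E[F^4+G^4].\]
Summing over $\tau$ gives $R^2\leq C(\delta(U)+\delta(W))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{stein} with $U:=\sum_kW_k/k$. By Lemma \ref{incr},
\[\E|W+\cL U|\leq C/n\leq C\Delta,\qquad\delta(U)+\delta(W)\leq C\sum_k\delta(W_k)\leq C\Delta^2.\]
By \eqref{gamma},
\[\Gamma(W_k,W_l)=\sum_{m=0}^{k+l-1}\frac{k+l-m}2\,J_m(W_kW_l)+R_{kl},\]
where
\[2R_{kl}=\sum_{m=1}^{k+l}(\cL+m)J_m(W_kW_l)-W_k(\cL+l)W_l-W_l(\cL+k)W_k.\]
Lemma \ref{incr} and \eqref{four} give $\E|R_{kl}|\leq C(1+\Delta)/n\leq C\Delta$. In $\Gamma(U,W)=\sum_{k,l}\Gamma(W_k,W_l)/k$, the terms with $m=0$ add up to $\sum_k\E[W_k^2]=1$, and those with $m\geq1$ are bounded by \eqref{low}. Hence $\E|1-\Gamma(U,W)|\leq C\Delta$, which proves the first inequality.

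The second inequality follows from Lemma \ref{cum} and \eqref{eta}, since all terms displayed in Lemma \ref{cum}(a), other than the error, are nonnegative. If $W=W_p$, the only cumulant that can be nonzero is $\kappa_{pp}=\E[W^4]-3$.
\end{proof}

\section{Proof of Theorem \ref{converse} and Corollary \ref{two}}\label{proof2}
The main task is to show that (i) implies (ii). We will see that Gaussian tails for $W$ force $\Gamma(W_k)$ to be asymptotically bounded, and that the same argument, applied once more, forces it to be asymptotically constant.

We use the modified logarithmic Sobolev inequality for random transpositions \cite{GQ03,BT06}. It states that there is an absolute constant $C_0$ such that, for all $n\geq2$ and all positive functions $g$ of $\pi$,
\begin{equation}\label{mlsi}
\Ent(g):=\E\bigl[g\log(g/\E g)\bigr]\leq\frac{C_0}n\sum_\tau\E[D_\tau g\,D_\tau\log g].
\end{equation}

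\begin{lemma}\label{ui}
Let $F\in\cP_p$ be a sequence with $\E[F^2]\leq1$, $\sup_n\E[F^4]<\infty$ and $\delta(F)\to0$. Then the variables $F^4$ are uniformly integrable.
\end{lemma}

\begin{proof}
Fix $0<\eps<1/(2e)$ and an integer $j_0$ with $4^{-j_0}\leq\eps$. For $j\geq j_0$, put
\[u_j:=\min\bigl((2^{-j}|F|-1)_+,1\bigr),\qquad g:=u_j^2+\eps.\]
Then $\E g\leq2\eps$ by Chebyshev's inequality. Moreover, $\Ent(g)$ is the mean of the nonnegative variable $g\log(g/\E g)-g+\E g$. Restricting this mean to $\{u_j=1\}$ gives
\[\Ent(g)\geq\P(|F|\geq2^{j+1})\log\frac1{2e\eps}.\]
For $0\leq b\leq a\leq1$, we have
\[(a^2-b^2)\log\frac{a^2+\eps}{b^2+\eps}\leq5(a-b)^2+C_\eps(a-b)^4,\qquad C_\eps:=\eps^{-2}\log(2/\eps).\]
Indeed, if $a-b\leq\sqrt\eps$, the left side is at most $(a-b)^2(2b+\sqrt\eps)^2/(b^2+\eps)\leq5(a-b)^2$. Otherwise it is at most $\log(2/\eps)$.

Next, $\sum_j2^j|D_\tau u_j|\leq|D_\tau F|$, and $D_\tau u_j=0$ unless $4^j\leq F(\pi)^2+F(\pi\tau)^2$. Multiplying \eqref{mlsi} by $16^j$ and summing over $j\geq j_0$, we obtain
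\[\E\bigl[F^4\one_{\{|F|\geq2^{j_0+1}\}}\bigr]\log\frac1{2e\eps}\leq C\,\E[F^2\Gamma(F)]+C\,C_\eps\,\delta(F).\]
By Lemma \ref{dom}, $\E[F^2\Gamma(F)]\leq C\,\E[F^4]$ is bounded. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{lemma}\label{tails}
Let $F\in\cP_{2p}$ be a sequence such that $F^2$ is uniformly integrable and $\E[\max_{\tau\in\cT}|D_\tau F|]\to0$. Suppose that, for some $\beta>0$ and all sufficiently large $t$,
\begin{equation}\label{subg}
\limsup_{n\to\infty}\E[(|F|-t)_+]\leq\E[(\beta|Z|-t)_+].
\end{equation}
Then $\E[(\Gamma(F)-4C_1^2\beta^2)_+]\to0$.
\end{lemma}

\begin{proof}
Given $\pi$ and $\cT$, the variable $X_F$ is a Rademacher sum with variance $V_F$. Its Wasserstein distance to the centered normal law with this variance is at most $C\sum_{\cT}|D_\tau F|^3/V_F\leq C\max_\cT|D_\tau F|$, see \cite[Theorem 3.1]{CGS11}. Put $v:=4C_1^2\beta^2$. Lemma \ref{dom}, with $\Psi(x)=(|x|-t)_+$, gives
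\[\P(V_F>v)\,\E[(\sqrt v\,|Z|-t)_+]\leq\E[\Psi(X_F)]+o(1)\leq\E[(C_1|F|-t)_+]+o(1).\]
Hence, for large $t$,
\[\limsup_{n\to\infty}\P(V_F>v)\leq\frac{\E[(C_1\beta|Z|-t)_+]}{\E[(2C_1\beta|Z|-t)_+]},\]
and the right side tends to $0$ as $t\to\infty$. Lemma \ref{dom}, with $\Psi(x)=(x^2-t)_+$, shows that $X_F^2$ is uniformly integrable. By \eqref{XV}, so is $V_F$. Thus $\E[(V_F-v)_+]\to0$, and the claim follows from \eqref{XV} and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
By \eqref{eta}, $\eta(f_k)\to0$, so (ii) implies (iii) by Lemma \ref{cum}(a). For $k\leq l$ and $1\leq r\leq k\wedge(l-1)$,
\[\|f_k\otimes_rf_l\|^2=\langle f_k\otimes_{k-r}f_k,\,f_l\otimes_{l-r}f_l\rangle\leq\|f_k\|^2\,\|f_l\otimes_{l-r}f_l\|.\]
Hence (iii) gives $\Delta\to0$, and (i) follows from Theorem \ref{main}.

Now assume (i) and fix $k$. By \eqref{four} and Lemma \ref{incr}, $\E[W_k^4]$ is bounded and $\delta(W_k)\to0$. So $W_k^4$ is uniformly integrable by Lemma \ref{ui}.\smallskip

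\textit{Step 1: $\Gamma(W_k)$ is asymptotically bounded.} By Lemma \ref{incr}, $e^{j\cL}W=\sum_le^{-jl}W_l+O(1/n)$ in $L^2$ for $0\leq j<p$. Inverting a Vandermonde matrix gives
\[W_k=\sum_{j=0}^{p-1}c_j\,e^{j\cL}W+O(1/n)\quad\text{in }L^2,\]
where the $c_j$ depend only on $k$ and $p$. Each $e^{j\cL}$ is a Markov operator that preserves the uniform law. With $\beta:=\sum_j|c_j|$, Jensen's inequality yields
\[\E[(|W_k|-t)_+]\leq\E[(\beta|W|-t)_+]+O(1/n).\]
By (i) and $\E[W^2]=1$, the right side tends to $\E[(\beta|Z|-t)_+]$. Also $\E[\max_\cT|D_\tau W_k|]\leq(2\delta(W_k))^{1/4}\to0$. By Lemma \ref{tails}, $G:=\Gamma(W_k)$ satisfies $\E[(G-v)_+]\to0$ for some constant $v$.\smallskip

\textit{Step 2: $G$ is asymptotically constant.} We apply Lemma \ref{tails} to $G$, which lies in $\cP_{2p}$ by \eqref{gamma}. By Step 1, \eqref{subg} holds for every $\beta>0$. By Lemma \ref{dom}, with $\Psi(x)=(x^4-t)_+$, the variables $X_{W_k}^4$ are uniformly integrable. Hence so is $G^2\leq\E[X_{W_k}^4\mid\pi]$.

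It remains to control the increments of $G$. The set of all $\pi\sigma$ coincides with the set of all $\sigma\pi$, so that $\Gamma(F)(\pi)=\frac1{2n}\sum_\sigma(F(\sigma\pi)-F(\pi))^2$ for every $F$. It follows that $G(\pi\tau)=\Gamma(W_k+D_\tau W_k)(\pi)$, and therefore
\[|D_\tau G|\leq2\,G^{1/2}\,\Gamma(D_\tau W_k)^{1/2}+\Gamma(D_\tau W_k).\]
Since $D_\tau W_k$ is again degenerate of order $k$, Lemma \ref{dom} gives
\[\E\Bigl[\max_{\tau\in\cT}\Gamma(D_\tau W_k)^2\Bigr]\leq\frac2n\sum_\tau\E\bigl[\Gamma(D_\tau W_k)^2\bigr]\leq C\delta(W_k)\to0.\]
As $\E G$ is bounded, we get $\E[\max_\cT|D_\tau G|]\to0$. Lemma \ref{tails} now applies with every $\beta>0$, so $\E[\Gamma(G)]\to0$. By \eqref{gamma} and Lemma \ref{incr}, $\Var(G)\leq2\,\E[\Gamma(G)]\to0$.\smallskip

\textit{Step 3: conclusion.} Passing to subsequences, we may assume that $\sigma_k^2:=\E[W_k^2]$ converges. If the limit is $0$, then $\E[W_k^4]\to0$ by \eqref{four}, and (ii) holds for this $k$. Otherwise apply Lemma \ref{stein} to $W_k/\sigma_k$, with $U=W_k/(k\sigma_k)$. Since $\E G=k\sigma_k^2+O(1/n)$ and $\Var(G)\to0$, all three terms of the bound tend to $0$. So $W_k/\sigma_k$ converges in distribution to $Z$, and uniform integrability gives $\E[W_k^4]-3\sigma_k^4\to0$.
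\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Let $H$ be the self-adjoint operator on $L^2(\mu)$ with integral kernel $f_2$. Its norm is $\vartheta$. We have $f_1\otimes_1f_2=Hf_1$, $\|f_2\|^2=\tr H^2$ and $\|f_2\otimes_1f_2\|^2=\tr H^4$. Hence $\|f_1\otimes_1f_2\|\leq C\vartheta$ and $\vartheta^2\leq\|f_2\otimes_1f_2\|\leq C\vartheta$. The two claims now follow from Theorems \ref{main} and \ref{converse}.
\end{proof}

\end{document}
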